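\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[The compact realization problem]{Inverse semigroups and the compact realization problem for countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-smooth aperiodic countable Borel equivalence relation that is not Borel isomorphic, or even Borel bireducible, to the orbit relation of a continuous action of a countable group on a compact metrizable space. This solves the compact realization problem of Frisch, Kechris, Shinko and Vidny\'anszky in the negative. Actions on $\sigma$-compact spaces and second countable locally compact \'etale groupoids are excluded as well. In the proof, a realization is replaced by a countable distributive inverse semigroup, and a forbidden limit action is built from the prime filters of a Boolean inverse monoid. As an application, we show that the groupoids of ultrafilters of countable inverse semigroups realize all aperiodic countable Borel equivalence relations on uncountable spaces, whereas Paterson's universal groupoids and Exel's tight groupoids do not.
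\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Every countable Borel equivalence relation is the orbit relation of a countable group of homeomorphisms of some Polish space. We prove that the space cannot always be taken to be compact, even if the relation is only prescribed up to Borel bireducibility. We phrase one step of the proof in terms of the non-commutative Stone duality of Lawson and Lenz \cite{LL}, in which a groupoid is exchanged for an inverse semigroup of compact local bisections and is recovered from the prime filters of that semigroup. Below we recall the history of the problem, collect the results we shall quote, and then summarize the paper.

\subsection{Historical background}

Feldman and Moore \cite{FM} showed that every countable Borel equivalence relation is induced by a Borel action of a countable group. A change of topology makes the action continuous, but gives little control over the resulting space. Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV} made a systematic study of how much control is possible; see also \cite{K2}. They say that a relation has a {\em compact action realization} if it is Borel isomorphic to the orbit relation of a continuous action of a countable group on a compact metrizable space. A smooth aperiodic relation has no such realization, and they asked whether smoothness is the only obstacle.

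\begin{quote}
Does every non-smooth aperiodic countable Borel equivalence relation have a compact action realization? Is it at least Borel bireducible with a relation that has one?
\end{quote}

Their results point towards a positive answer. They found compact action realizations for all non-smooth aperiodic hyperfinite relations, for the free part of the shift of any countably infinite group $\Gamma$ on $(2^{\mathbb{N}})^{\Gamma}$, and for the universal compressible relation. They also proved that every aperiodic countable Borel equivalence relation can be realized as a $\sigma$-compact subset of the square of a Polish space. To the best of our knowledge both questions have remained open. We answer both in the negative.

{\em What separates an action from a $\sigma$-compact relation is that the compact pieces of an action are local bisections, and so belong to an inverse semigroup.}

In \cite{LL}, the compact-open local bisections of a spectral groupoid form a distributive inverse semigroup, and every distributive inverse semigroup gives back a groupoid of prime filters. Both passages have counterparts here. A realization supplies a {\em countable} distributive inverse semigroup whose elements approximate every measure-preserving action inside the relation. In an uncountable family of actions, many must share the same approximation. A sequence of such actions determines a Boolean inverse monoid, and its groupoid of prime filters carries a limit action which again maps non-trivially into the relation. We then build a relation from which these limits are missing.

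The other ingredients have well-known antecedents. Combining property~(T) with a pigeonhole argument is an idea of Connes and Popa; see \cite{Po} and \cite{O2}. Our limit is a version of the ultraproduct of measure-preserving actions, for which see \cite{CKT}. Families of relations indexed by Borel sets and distinguished by sets of primes go back to Adams and Kechris \cite{AK}, and Thomas \cite{T} used Bernoulli shifts of the product of a varying group with a fixed Kazhdan group. Our cocycle lemmas belong to the rigidity theory of product groups \cite{Ad,HK,MS}. More specific attributions are made where the ideas are used.

\subsection{Preliminaries}

Our terminology for inverse semigroups is that of \cite{LL}. They have zeros and carry the natural partial order. We write $E(S)$ for the idempotents of $S$ and put $\mathbf{d}(a) = a^{-1}a$ and $\mathbf{r}(a) = aa^{-1}$, with the same notation in groupoids. Elements $a,b$ are {\em compatible} if $a^{-1}b$ and $ab^{-1}$ are idempotents. We call $S$ {\em distributive} if compatible pairs have joins and these are preserved by multiplication, and {\em Boolean} if in addition $E(S)$ is a generalized Boolean algebra. A {\em $\wedge$-monoid} is an inverse monoid with all binary meets. A {\em filter} is a non-empty, downward directed, upward closed subset omitting zero. It is {\em prime} if it contains $a$ or $b$ whenever it contains $a \vee b$, and an {\em ultrafilter} if it is maximal. For the following, see Lemma~3.5, Proposition~3.6 and Theorem~3.8 of \cite{LL}.

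\begin{theorem}[Non-commutative Stone duality]\label{the: stone}
The prime filters of a distributive inverse semigroup $S$ form an \'etale groupoid $\mathsf{G}_{P}(S)$ whose space of identities is the prime spectrum of $E(S)$. Let $X_{a}$ be the set of prime filters containing $a$. Then $a \mapsto X_{a}$ is an isomorphism from $S$ onto the inverse semigroup of compact-open local bisections of $\mathsf{G}_{P}(S)$. It takes compatible joins to unions and existing meets to intersections.
\end{theorem}

In particular, if $S$ is a countable Boolean inverse monoid then the space of identities is compact and metrizable, and its clopen subsets are the $X_{e}$ with $e \in E(S)$.

We use standard descriptive set theory from \cite{K1,K2}. A {\em countable Borel equivalence relation} is a Borel equivalence relation on a standard Borel space with countable classes. It is {\em aperiodic} if all classes are infinite and {\em smooth} if it has a Borel transversal. A {\em homomorphism} from $R$ to $F$ is a Borel map taking $R$-related points to $F$-related points. It is a {\em reduction} if it also takes unrelated points to unrelated points. We write $R \preceq F$ if there is a countable-to-one homomorphism from $R$ to $F$. Reductions are countable-to-one, so $R \preceq F \preceq R$ whenever $R$ and $F$ are Borel isomorphic or Borel bireducible. We write $F \times I_{\mathbb{N}}$ for the product of $F$ with the relation on $\mathbb{N}$ having one class.

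Let $\Lambda$ be a countable group. A {\em $\Lambda$-system} is a standard probability space $(Z,\mu)$ with a measure-preserving Borel action of $\Lambda$. We freely discard invariant null sets. A {\em homomorphism} from $Z$ to $F$ is a Borel map $\theta$ such that $\theta(\gamma u) \, F \, \theta(u)$ for all $\gamma \in \Lambda$ and almost all $u$. It is {\em diffuse} if the inverse image of each point is null. The composite of a diffuse homomorphism with a countable-to-one homomorphism is diffuse.

Let $\pi$ be the representation of $\Lambda$ on the space $L^{2}_{0}(Z)$ of functions with integral zero. For a subgroup $H$ with regular representation $\lambda_{H}$, we say that $Z$ is {\em $H$-tempered} if
$$\| \pi(\alpha) \| \leq \| \lambda_{H}(\alpha) \| \quad \text{for all } \alpha \in \mathbb{C}H;$$
that is, if $\pi|_{H}$ is weakly contained in $\lambda_{H}$. The next lemma is standard.

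\begin{lemma}\label{le: tempered} \mbox{}
\begin{enumerate}
\item If $Z$ is $H$-tempered, then each non-amenable subgroup of $H$ acts ergodically on $Z$ and on $Z \times Z$.
\item Let $\Gamma$ be an infinite torsion-free quotient of $\Lambda$. The Bernoulli shift $\{0,1\}^{\Gamma}$, with the uniform product measure, is $H$-tempered for every $H \leq \Lambda$ that maps injectively to $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Temperedness passes to subgroups. The representation on $L^{2}_{0}(Z \times Z)$ is $\pi \oplus \pi \oplus (\pi \otimes \pi)$, and its restriction is weakly contained in the regular representation by Fell's absorption principle. The regular representation of a non-amenable group does not weakly contain the trivial one \cite{BHV}.

(2) The Walsh functions form an orthonormal basis of $L^{2}_{0}$ indexed by the finite non-empty subsets of $\Gamma$. Since $\Gamma$ is torsion-free it permutes them freely. Hence $\pi|_{H}$ is a multiple of $\lambda_{H}$.
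\end{proof}

{\em Throughout the paper, $L$ is a fixed infinite torsion-free hyperbolic group with property~(T)}, for instance a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. It is finitely generated and non-amenable.

A countable group has the {\em Haagerup property} if the constant function $1$ is a pointwise limit of normalized positive definite functions vanishing at infinity. In the following theorem, part (1) is obtained from a Kazhdan pair $(\Sigma_{L},\kappa)$ by requiring $2\sqrt{\varepsilon} \leq \kappa/10$; see Section~1.1 of \cite{BHV}. Part (2) is the bi-exactness of hyperbolic groups; see Sections~5.3 and 15.1 of \cite{BO}. Part (3) may be found in \cite{CCJJV}.

\begin{theorem}\label{the: groups} \mbox{}
\begin{enumerate}
\item There are a finite set $\Sigma_{L} \subseteq L$ and a number $0 < \varepsilon \leq 1/100$ with the following property. In any unitary representation of $L$, a vector $\xi$ satisfying $\| s\xi - \xi \|^{2} \leq 4\varepsilon$ for all $s \in \Sigma_{L}$ is within $1/10$ of its orthogonal projection onto the invariant vectors.
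\item There is a map $\zeta$ from $L$ to the probability measures on $L$ such that, for all $g,h \in L$, we have $\| \zeta(gkh) - g\zeta(k) \|_{1} \rightarrow 0$ as $k \rightarrow \infty$.
\item The free product of two countable amenable groups has the Haagerup property.
\end{enumerate}
\end{theorem}

The set $\Sigma_{L}$ and the number $\varepsilon$ are fixed from now on.

\subsection{Outline of paper}

The contents of the remaining sections are as follows.\\

\noindent
{\bf 2.~Compact local bisections }We introduce the relations {\em of compact type}. They include the orbit relations of continuous actions on $\sigma$-compact spaces and of locally compact \'etale groupoids. Proposition~\ref{prop: approximation} attaches to each of them a countable distributive inverse semigroup that approximates all measure-preserving transformations inside it.\\

\noindent
{\bf 3.~Prime filters and limits }We construct limits of $\Lambda$-systems by means of Theorem~\ref{the: stone}. The outcome, Theorem~\ref{the: compactness}, is a compactness property shared by all relations of compact type. This is the main new step.\\

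\noindent
{\bf 4.~A Cantor set of groups }For each set $J$ of primes we define a quotient $\Gamma_{J}$ of a fixed finitely generated group, and we assemble free actions of these quotients into one compact space. Each Borel family $\mathcal{J}$ of sets of primes then determines a relation $R_{\mathcal{J}}$.\\

\noindent
{\bf 5.~Cocycles and rigidity }Theorem~\ref{the: rigidity} restricts the systems that can be mapped diffusely to $R_{\mathcal{J}}$.\\

\noindent
{\bf 6.~Realizations and groupoids of filters }Our main result is Theorem~\ref{the: main}. For families $\mathcal{J}$ closed under almost inclusion, it says that $R_{\mathcal{J}}$ is bireducible with a relation of compact type precisely when $\mathcal{J}$ is $\sigma$-compact. Corollary~\ref{cor: answer} deduces continuum many incomparable counterexamples to the two questions above. We finish by comparing the various groupoids of filters of a countable inverse semigroup.\\

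\begin{center}
{\bf Notation}
\end{center}

\begin{description}
\item[$R \preceq F$] There is a countable-to-one homomorphism from $R$ to $F$.
\item[$\mathsf{I}_{c}(K)$] The inverse monoid of homeomorphisms between compact subsets of $K$.
\item[$\mathsf{G}_{P}(S)$] The groupoid of prime filters of $S$.
\item[$\mathbb{P}$] The set of primes; its power set $2^{\mathbb{P}}$ has the product topology.
\item[$A_{J}, B_{J}, \Gamma_{J}$] The groups attached to $J \subseteq \mathbb{P}$.
\item[$Z_{J}$] The free part of the Bernoulli shift of $\Gamma_{J}$.
\item[$R_{\mathcal{J}}$] The relation attached to a Borel family $\mathcal{J} \subseteq 2^{\mathbb{P}}$.
\end{description}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compact local bisections}

In this section we pass from a topological realization to an inverse semigroup.

Let $K$ be a compact metric space.Write $\mathsf{I}_{c}(K)$ for the set of homeomorphisms between compact subsets of $K$.
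When identified with their graphs, these are exactly the compact local bisections of the groupoid $K \times K$.
They are closed under composition, inversion and compatible binary unions, and so form a distributive inverse monoid.
We identify a closed subset of $K$ with its identity map.
An equation $k' = \tau k$ includes the assertion that $k$ is in the domain of $\tau$.

We fix a countable lattice $\mathcal{C}$ of closed subsets of $K$ that contains $\emptyset$, $K$ and a neighbourhood basis at each point.

A countable Borel equivalence relation is {\em of compact type} if it is Borel isomorphic to an equivalence relation $F$, on a subset $K_{0}$ of some compact metric space $K$, that is the union of countably many elements of $\mathsf{I}_{c}(K)$.
The set $K_{0}$ is then $\sigma$-compact.

\begin{lemma}\label{le: examples} The following relations are of compact type.
\begin{enumerate}
\item The orbit relation of a continuous action of a countable group on a $\sigma$-compact metrizable space.
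\item The orbit relation of a second countable \'etale groupoid whose space of identities is locally compact and Hausdorff.
\item The relation $F \times I_{\mathbb{N}}$, where $F$ is of compact type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Embed the space in the Hilbert cube, cover it by countably many compact subsets, and restrict each group element to each of these.

(2) The space of identities embeds in the Hilbert cube.
Countably many open local bisections cover the groupoid.
Each induces a homeomorphism between open sets of identities, and these open sets are $\sigma$-compact.

(3) Work in $K \times (\mathbb{N} \cup \{\infty\})$.
If $F = \bigcup_{i} \sigma_{i}$, use the maps $(k,m) \mapsto (\sigma_{i}k,n)$, one for each triple $i,m,n$.
\end{proof}

Compatible joins allow us to approximate a measurable transformation by a {\em single} compact local bisection.

\begin{proposition}\label{prop: approximation}
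Let $F = \bigcup_{i \geq 1} \sigma_{i}$ be an equivalence relation on $K_{0} \subseteq K$, where $\sigma_{i} \in \mathsf{I}_{c}(K)$.
There is a countable distributive inverse subsemigroup $T$ of $\mathsf{I}_{c}(K)$, all of whose elements are contained in $F$, with the following property.
If $\theta$ is an injective homomorphism from a $\Lambda$-system $(Z,\mu)$ to $F$ and $s \in \Lambda$, then for some $\tau \in T$ we have
$$\mu \{ u \colon \theta(su) = \tau \theta(u) \} \geq 1 - \varepsilon.$$
\end{proposition}
\begin{proof}
Let $T$ be generated under products, inverses and compatible binary joins by the elements $C' \sigma_{i} C$ with $C,C' \in \mathcal{C}$.
It is countable, and its elements lie in $F$ because $F$ is an equivalence relation.

Since $\theta$ is injective, $\theta(Z)$ is Borel and $\varphi = \theta s \theta^{-1}$ is a Borel permutation of it whose graph lies in $F$.
Partition $\theta(Z)$ into Borel sets $D_{i}$ so that $\varphi$ agrees with $\sigma_{i}$ on $D_{i}$.
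By regularity, there are compact sets $Q_{i} \subseteq D_{i}$, for $1 \leq i \leq m$, whose union has $\theta_{\ast}\mu$-measure at least $1 - \varepsilon$.

The $Q_{i}$ are pairwise disjoint, and so are the compact sets $\sigma_{i}(Q_{i}) = \varphi(Q_{i})$.
We may therefore choose pairwise disjoint $C_{i} \in \mathcal{C}$ containing $Q_{i}$, and pairwise disjoint $C_{i}' \in \mathcal{C}$ containing $\sigma_{i}(Q_{i})$.
The elements $C_{i}' \sigma_{i} C_{i}$ have disjoint domains and disjoint ranges.
Their join $\tau$ belongs to $T$ and agrees with $\varphi$ on every $Q_{i}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime filters and limits}

We next travel in the other direction, from an inverse semigroup to a groupoid, in order to take limits of systems that share an approximation.

Only two properties of a limit will matter.
Accordingly, we call a $\Lambda$-system $\Omega$ a {\em limit} of a sequence $(Z_{n})$ of $\Lambda$-systems if the following hold.

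\begin{description}
\item[{\rm (L1)}] An element of $\Lambda$ that acts trivially on $Z_{n}$ for all large $n$ acts trivially on $\Omega$.
\item[{\rm (L2)}] If $H \leq \Lambda$ and every $Z_{n}$ is $H$-tempered, then $\Omega$ is $H$-tempered.
\end{description}

\begin{proposition}\label{prop: limit}
Let $\Sigma \subseteq \Lambda$ be finite, let $\tau_{s} \in \mathsf{I}_{c}(K)$ for $s \in \Sigma$, and let $\delta > 0$.
Let $(Z_{n},\mu_{n})$ be $\Lambda$-systems with injective Borel maps $\theta_{n} \colon Z_{n} \rightarrow K$ such that
\begin{description}
\item[{\rm (A1)}] $\mu_{n} \{ u \colon \theta_{n}(su) = \tau_{s}\theta_{n}(u) \} \geq 1 - \varepsilon$ for each $s \in \Sigma$;
\item[{\rm (A2)}] $\mu_{n}(\theta_{n}^{-1}(C)) \leq \varepsilon$ for each closed set $C$ of diameter less than $\delta$.
\end{description}
Then there are a limit $(\Omega,\mu)$ of $(Z_{n})$ and a Borel map $\theta \colon \Omega \rightarrow K$ such that
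\begin{description}
\item[{\rm (B1)}] $\mu \{ \omega \colon \theta(s\omega) = \tau_{s}\theta(\omega) \} \geq 1 - \varepsilon$ for each $s \in \Sigma$;
\item[{\rm (B2)}] $\mu(\theta^{-1}(k)) \leq \varepsilon$ for each $k \in K$.
\end{description}
\end{proposition}
\begin{proof}
We begin with the semigroup.
The Borel bijections between Borel subsets of $Z_{n}$ form a Boolean inverse $\wedge$-monoid.
Fix a non-principal ultrafilter $\mathcal{U}$ on $\mathbb{N}$ and form the ultraproduct of these monoids.
The axioms being first-order, this is again a Boolean inverse $\wedge$-monoid.
Each $\gamma \in \Lambda$ determines a unit $\gamma^{\ast}$ in it.
Since the $\theta_{n}$ are injective, each $\sigma \in \mathsf{I}_{c}(K)$ determines an element $\sigma^{\ast}$, the class of $(\theta_{n}^{-1} \sigma \theta_{n})_{n}$.
On closed sets, $C \mapsto C^{\ast}$ is a homomorphism of bounded lattices.
Let $S$ be generated by the elements $\gamma^{\ast}$, $\tau_{s}^{\ast}$ and $C^{\ast}$, where $C \in \mathcal{C}$, under products, inverses, meets, compatible joins and complements of idempotents.
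Then $S$ is a countable Boolean inverse $\wedge$-monoid.

Let $\Omega$ be the space of identities of $\mathsf{G}_{P}(S)$.
By Theorem~\ref{the: stone}, it is compact and metrizable, and the bisections $X_{\gamma^{\ast}}$ define a continuous action of $\Lambda$ on it.
If $e \in E(S)$ is represented by Borel sets $e_{n} \subseteq Z_{n}$, put
$$\mu(X_{e}) = \lim_{\mathcal{U}} \mu_{n}(e_{n}).$$
This is a finitely additive probability measure on the clopen sets, and so extends uniquely to a Borel probability measure.
It is invariant because $\gamma X_{e} = X_{\gamma^{\ast} e (\gamma^{\ast})^{-1}}$.

Condition (L1) holds because the element concerned satisfies $\gamma^{\ast} = 1$.
To check (L2), let $\alpha \in \mathbb{C}H$ and let $f$ be a locally constant function on $\Omega$ with integral zero.
Write $f$ as a finite linear combination of indicator functions of sets $X_{e}$, and let $f_{n}$ be the same combination of the indicator functions of the $e_{n}$.
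The integrals $m_{n}$ of the $f_{n}$ tend to $0$ along $\mathcal{U}$.
Thus
$$\| \alpha f \|_{2} = \lim_{\mathcal{U}} \| \alpha (f_{n} - m_{n}) \|_{2} \leq \| \lambda_{H}(\alpha) \| \lim_{\mathcal{U}} \| f_{n} - m_{n} \|_{2} = \| \lambda_{H}(\alpha) \| \, \| f \|_{2}.$$
Such functions $f$ are dense in $L^{2}_{0}(\Omega)$, which gives (L2).

We now define $\theta$.
For $\omega \in \Omega$, the sets $C \in \mathcal{C}$ with $\omega \in X_{C^{\ast}}$ form a prime filter of $\mathcal{C}$.
By compactness they have a common point, and by primeness they include sets of arbitrarily small diameter.
Their intersection is therefore a single point, which we call $\theta(\omega)$.
If $\theta(\omega)$ is interior to $C \in \mathcal{C}$, then $C$ contains every sufficiently small member of this filter and so belongs to it.
Hence
\begin{equation}\label{eq: sandwich}
\theta^{-1}(\operatorname{int} C) \subseteq X_{C^{\ast}} \subseteq \theta^{-1}(C) \quad \text{for all } C \in \mathcal{C}.
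\end{equation}
This shows that $\theta$ is continuous.
Applying it to a neighbourhood $C$ of $k$ of diameter less than $\delta$, we obtain (B2) from (A2).

Finally, fix $s \in \Sigma$.
We claim that every arrow $g \in X_{\tau_{s}^{\ast}}$ satisfies $\theta(\mathbf{r}(g)) = \tau_{s}\theta(\mathbf{d}(g))$.
If not then, the graph of $\tau_{s}$ being closed, there are neighbourhoods $C,C' \in \mathcal{C}$ of $\theta(\mathbf{d}(g))$ and $\theta(\mathbf{r}(g))$ with $C' \tau_{s} C = 0$.
It follows that $(C')^{\ast} \tau_{s}^{\ast} C^{\ast} = 0$.
But (\ref{eq: sandwich}) puts $g$ in $X_{(C')^{\ast}} X_{\tau_{s}^{\ast}} X_{C^{\ast}}$, which is empty by Theorem~\ref{the: stone}.
This proves the claim.

Put $e = \mathbf{d}(s^{\ast} \wedge \tau_{s}^{\ast})$.
It is represented by the sets in (A1), so $\mu(X_{e}) \geq 1 - \varepsilon$.
Each $\omega \in X_{e}$ is the domain of an arrow in $X_{s^{\ast}} \cap X_{\tau_{s}^{\ast}}$, and the range of this arrow is $s\omega$.
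The claim now gives (B1).
\end{proof}

The map $\theta$ is only approximately a homomorphism, and it need not be injective.
The next two lemmas deal with these defects.
For the rest of this section, $\Lambda = \Phi \times L$ where $\Phi$ has a finite generating set $\Sigma_{\Phi}$, and $\Sigma = \Sigma_{\Phi} \cup \Sigma_{L}$.
The first half of the following proof is a familiar use of property~(T); compare \cite{IKT}.

\begin{lemma}\label{le: correction}
Let $(\Omega,\mu)$ be a $\Lambda$-system on which $L$ is ergodic, and let $F$ be a countable Borel equivalence relation on $K$.
Let $\theta \colon \Omega \rightarrow K$ be a Borel map such that $\mu \{ \omega \colon \theta(s\omega) \, F \, \theta(\omega) \} \geq 1 - \varepsilon$ for each $s \in \Sigma$.
Then some homomorphism $\theta'$ from $\Omega$ to $F$ agrees with $\theta$ on a set of measure at least $24/25$.
\end{lemma}
\begin{proof}
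Let $W_{\omega}$ be the countable set of $F$-classes that meet $\theta(L\omega)$, so that $W_{l\omega} = W_{\omega}$ for $l \in L$.
Let $W$ be the set of pairs $(\omega,w)$ with $w \in W_{\omega}$.
Enumerate $L$, starting with the identity, and name each $w \in W_{\omega}$ by the first $l$ for which $\theta(l\omega) \in w$.
This identifies $W$ with a Borel subset of $\Omega \times L$, which we equip with the product of $\mu$ and counting measure.
The action $l(\omega,w) = (l\omega,w)$ is Borel and preserves this measure.

Let $\xi \in L^{2}(W)$ be the indicator function of the pairs with $\theta(\omega) \in w$.
The hypothesis gives $\| s\xi - \xi \|^{2} \leq 2\varepsilon$ for $s \in \Sigma_{L}$.
By part (1) of Theorem~\ref{the: groups}, there is an $L$-invariant $\eta$ with $\| \eta - \xi \| \leq 1/10$.
Put
$$\Omega_{0} = \{ \omega \colon \| \eta(\omega,\cdot) - \xi(\omega,\cdot) \|_{\ell^{2}(W_{\omega})} < 1/2 \}.$$
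By Chebyshev's inequality, $\mu(\Omega_{0}) \geq 24/25$.
Off an invariant null set, $\eta(l\omega,\cdot) = \eta(\omega,\cdot)$ for all $l$.
If $\omega$ and $l\omega$ both lie in $\Omega_{0}$, then the basis vectors $\xi(\omega,\cdot)$ and $\xi(l\omega,\cdot)$ are less than $1$ apart and so coincide.
In other words, $\theta(l\omega) \, F \, \theta(\omega)$.

By ergodicity, almost every $L$-orbit meets $\Omega_{0}$.
Define $\theta'(\omega) = \theta(l\omega)$, where $l$ is the first element with $l\omega \in \Omega_{0}$.
Then $\theta' = \theta$ on $\Omega_{0}$, and $\theta'$ maps almost every $L$-orbit into one $F$-class.

Let $s \in \Sigma_{\Phi}$.
Since $s$ commutes with $L$, the set $\{ \omega \colon \theta'(s\omega) \, F \, \theta'(\omega) \}$ is $L$-invariant.
Its measure is at least $1 - \varepsilon - 2/25 > 0$, and so it is conull.
As $\Sigma_{\Phi}$ and $L$ generate $\Lambda$, the map $\theta'$ is a homomorphism.
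\end{proof}

\begin{lemma}\label{le: atoms}
Let $(\Omega,\mu)$ be an $L$-tempered $\Lambda$-system, and let $\theta \colon \Omega \rightarrow K$ be a Borel map satisfying {\rm (B1)} and {\rm (B2)} for some elements $\tau_{s} \in \mathsf{I}_{c}(K)$.
Then the atoms of $\theta_{\ast}\mu$ have total mass at most $1/25$.
\end{lemma}
\begin{proof}
For each atom $k$, put $\Omega_{k} = \theta^{-1}(k)$ and $\nu_{k} = \mu(\Omega_{k})$.
Let $m = \sum_{k} \nu_{k}$.
We may suppose that $m > \varepsilon$.
Define
$$\xi = \sum_{k} \nu_{k}^{-1/2} \, 1_{\Omega_{k} \times \Omega_{k}} \in L^{2}(\Omega \times \Omega).$$
Then $\| \xi \|^{2} = m$, and by (B2) the integral of $\xi$ is $\sum_{k} \nu_{k}^{3/2} \leq \sqrt{\varepsilon} \leq 1/10$.

Fix $s \in \Sigma_{L}$ and write $\tau = \tau_{s}$.
Put $m_{k} = \mu \{ \omega \in \Omega_{k} \colon \theta(s\omega) = \tau k \}$, and let $I$ be the set of atoms $k$ with $m_{k} > 0$.
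For $k \in I$, the point $\tau k$ is an atom and $m_{k} = \mu(s\Omega_{k} \cap \Omega_{\tau k})$.
By (B1), we have $\sum_{k \in I} m_{k} \geq m - \varepsilon$.
Because $\tau$ is injective,
$$\sum_{k \in I} (\nu_{k}\nu_{\tau k})^{1/2} \leq \frac{1}{2} \sum_{k \in I} (\nu_{k} + \nu_{\tau k}) \leq m.$$
The Cauchy--Schwarz inequality now yields
$$\langle s\xi, \xi \rangle
= \sum_{k,k'} \frac{\mu(s\Omega_{k} \cap \Omega_{k'})^{2}}{(\nu_{k}\nu_{k'})^{1/2}}
\geq \sum_{k \in I} \frac{m_{k}^{2}}{(\nu_{k}\nu_{\tau k})^{1/2}}
\geq \frac{(m - \varepsilon)^{2}}{m}
\geq m - 2\varepsilon.$$
Hence $\| s\xi - \xi \|^{2} \leq 4\varepsilon$.

By Lemma~\ref{le: tempered}, the only $L$-invariant vectors in $L^{2}(\Omega \times \Omega)$ are the constants.
Part (1) of Theorem~\ref{the: groups} therefore shows that $\xi$ is within $1/10$ of its integral.
Thus $\| \xi \| \leq 1/5$ and $m \leq 1/25$.
\end{proof}

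This lemma depends on the $\tau_{s}$ being local bisections.
That is why our argument does not conflict with the realizations as $\sigma$-compact relations found in \cite{FKSV}.
Putting the pieces together, we arrive at the following.

\begin{theorem}[Compactness]\label{the: compactness}
Let $\Lambda = \Phi \times L$ with $\Phi$ finitely generated, and let $F$ be of compact type.
Let $(Z_{i})_{i \in I}$ be any family of non-atomic $L$-tempered $\Lambda$-systems, each admitting a countable-to-one homomorphism to $F$.
Then $I$ can be partitioned into countably many classes so that, whenever $i_{1}, i_{2}, \ldots$ lie in one class, the sequence $(Z_{i_{n}})$ has a limit admitting a diffuse homomorphism to $F$.
\end{theorem}
\begin{proof}
By the Lusin--Novikov theorem, the domain of a countable-to-one Borel map splits into countably many Borel sets on which the map is injective.
Thus each $Z_{i}$ has an injective homomorphism to $F \times I_{\mathbb{N}}$.
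That relation is of compact type by Lemma~\ref{le: examples}, and $F \times I_{\mathbb{N}} \preceq F$.
We may therefore assume that we have injective homomorphisms $\theta_{i}$ from $Z_{i}$ to $F$, and that $F$, $K_{0}$, $K$ and $T$ are as in Proposition~\ref{prop: approximation}.

For each $i$, that proposition provides elements $\tau_{s} \in T$, for $s \in \Sigma$, satisfying (A1).
The image measure under $\theta_{i}$ is non-atomic, so $K$ is covered by open sets of measure at most $\varepsilon$.
A rational Lebesgue number $\delta$ of this cover satisfies (A2).
There are only countably many possibilities for the data $((\tau_{s})_{s \in \Sigma}, \delta)$, and we partition $I$ according to the data chosen.

Given a sequence in one class, let $(\Omega,\mu)$ and $\theta$ be provided by Proposition~\ref{prop: limit}.
By (L2), the system $\Omega$ is $L$-tempered, and so $L$ is ergodic on it.
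Extend $F$ to $K$ by making the points outside $K_{0}$ into singleton classes.
Since $\tau_{s} \subseteq F$, condition (B1) allows us to apply Lemma~\ref{le: correction} and obtain a homomorphism $\theta'$.
The domain of each $\tau_{s}$ lies in $K_{0}$, so the invariant set $(\theta')^{-1}(K_{0})$ has measure at least $1 - \varepsilon - 1/25$ and is therefore conull.
Thus $\theta'$ is a homomorphism to the original relation $F$.

Suppose that some point had an inverse image of positive measure under $\theta'$.
By ergodicity, the inverse image of its $F$-class would be conull.
Then $\theta$ would take only countably many values on a set of measure at least $24/25$, contrary to Lemma~\ref{le: atoms}.
Hence $\theta'$ is diffuse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Cantor set of groups}

Here we build the relations to which Theorem~\ref{the: compactness} will be applied.
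From now on, $\Phi$ is the free group on $t,x,y$ and $\Lambda = \Phi \times L$.
With $[g,h] = ghg^{-1}h^{-1}$, define
$$a_{n} = [x, t^{n}xt^{-n}] \quad (n \geq 1), \qquad a = a_{1}, \qquad \Delta = \langle a,y \rangle \leq \Phi.$$

We start with some soluble groups of a kind introduced by P.~Hall \cite{H}.
Let $J \subseteq \mathbb{P}$.
Define $z_{J} \colon \mathbb{Z} \rightarrow \mathbb{Q}$ by $z_{J}(1) = 1$, by $z_{J}(p) = 1/p$ for $p \in J$, and by $z_{J}(n) = 0$ for all other $n$.
Let $Q_{J} \leq \mathbb{Q}$ be the additive group generated by these values.
Let $V$ be the free abelian group on $\{ v_{n} \colon n \in \mathbb{Z} \}$, and let $b$ be the bilinear form with $b(v_{m},v_{n}) = z_{J}(n - m)$.
The product
$$(v,r)(v',r') = (v + v', \, r + r' + b(v,v'))$$
makes $V \times Q_{J}$ into a central extension of $V$.
The form $b$ is invariant under the shift $v_{n} \mapsto v_{n+1}$, which therefore induces an automorphism fixing $Q_{J}$.
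Let $A_{J}$ be the resulting semidirect product with $\langle t \rangle \cong \mathbb{Z}$.

Put $x = (v_{0},0)$.
Then $a_{n}$ takes the value $(0,z_{J}(n))$, and so $t$ and $x$ generate $A_{J}$.
Define
$$B_{J} = A_{J} \ast \langle y \rangle \quad \text{and} \quad \Gamma_{J} = B_{J} \times L,$$
where $\langle y \rangle \cong \mathbb{Z}$.
Let $N_{J}$ be the kernel of the evident surjection $\Lambda \rightarrow \Gamma_{J}$.

\begin{lemma}\label{le: family} Let $J \subseteq \mathbb{P}$.
\begin{enumerate}
\item $B_{J}$ is torsion-free and has the Haagerup property.
\item $\Delta$ is free on $a$ and $y$, and both $\Delta$ and $L$ meet $N_{J}$ trivially.
\item $a_{p}^{p}a^{-1} \in N_{J}$ for each $p \in J$.
\item If $g \in B_{J}$ has a $p$th root for infinitely many primes $p \notin J$, then $g = 1$.
\item For each $\gamma \in \Lambda$, the set $\{ J' \colon \gamma \in N_{J'} \}$ is clopen in $2^{\mathbb{P}}$.
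\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $A_{J}$ has a normal series with factors $Q_{J}$, $V$ and $\mathbb{Z}$, so it is torsion-free and amenable.
A free product of torsion-free groups is torsion-free, and part (3) of Theorem~\ref{the: groups} applies.

(2) The image of $a$ has infinite order in $A_{J}$.
Hence the images of $a$ and $y$ freely generate a free subgroup of $B_{J}$.
The assertion about $L$ is clear.

(3) We have $p \, z_{J}(p) = z_{J}(1)$.

(4) Suppose that $g \neq 1$ and $g = h_{p}^{p}$ for infinitely many primes $p \notin J$.
Let $B_{J}$ act on the Bass--Serre tree of the free product.
The translation length of $g$ is $p$ times that of $h_{p}$, and all these lengths are integers, so they all vanish.
Edge stabilizers are trivial, so $g$ fixes exactly one vertex, and this must be the vertex fixed by each $h_{p}$.
After conjugating, we may assume that $g$ and all the $h_{p}$ lie in one free factor.
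This factor cannot be $\mathbb{Z}$, so it is $A_{J}$.

The image of $g$ in $\langle t \rangle$ is divisible by infinitely many primes, and so $g$ and the $h_{p}$ have trivial image there.
The same reasoning applied to their images in $V$ shows that they lie in $Q_{J}$.
Thus $g$ is a non-zero rational number $r$ with $r/p \in Q_{J}$ for infinitely many $p \notin J$.
No such $p$ occurs in the denominator of an element of $Q_{J}$, so all of them divide the numerator of $r$.
This is impossible.

(5) A word of length $m$ in $t,x$ takes a value $(v,r)t^{k}$ in $A_{J'}$.
Here $v$ and $k$ do not depend on $J'$, and $r$ is an integer combination of the $z_{J'}(n)$ with $|n| \leq m$, with coefficients not depending on $J'$.
Whether this value is trivial therefore depends only on $J' \cap [1,m]$.
By the normal form for free products, triviality in $B_{J'}$ of a word of length $m$ in $t,x,y$ is decided by testing words of length at most $m$ in $t,x$.
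So it too depends only on $J' \cap [1,m]$.
\end{proof}

We say that a $\Lambda$-system has {\em type $J$} if it is $L$-tempered and $\Delta$-tempered, and $a_{p}^{p}a^{-1}$ acts trivially for each $p \in J$.
Let $Z_{J}$ be the conull set of points of $\{0,1\}^{\Gamma_{J}}$ with trivial stabilizer in $\Gamma_{J}$.
By Lemmas~\ref{le: tempered} and \ref{le: family}, it is a non-atomic $\Lambda$-system of type $J$.

We now place all the $Z_{J}$ in one compact space, using the standard device of enforcing freeness by colourings.
Let $Y$ be the set of pairs $(J,\xi)$, where $J \subseteq \mathbb{P}$ and $\xi \colon \Lambda \times \Lambda \rightarrow \{0,1,2\}$, such that for all $g,\gamma \in \Lambda$ the following hold.

\begin{description}
\item[{\rm (Y1)}] $\xi(gn,\gamma) = \xi(g,\gamma)$ for all $n \in N_{J}$.
\item[{\rm (Y2)}] $\xi(g\gamma,\gamma) \neq \xi(g,\gamma)$ if $\gamma \notin N_{J}$.
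\end{description}

The group $\Lambda$ acts continuously on $Y$ by fixing $J$ and putting $(h\xi)(g,\gamma) = \xi(h^{-1}g,\gamma)$.
Write $Y_{J}$ for the fibre over $J$.

\begin{proposition}\label{prop: space} \mbox{}
\begin{enumerate}
\item $Y$ is compact and metrizable in the product topology.
\item Each point of $Y_{J}$ has stabilizer $N_{J}$; that is, $\Gamma_{J}$ acts freely on $Y_{J}$.
\item There is an injective equivariant Borel map from $Z_{J}$ to $Y_{J}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By part (5) of Lemma~\ref{le: family}, both (Y1) and (Y2) are closed conditions.

(2) The normal subgroup $N_{J}$ acts trivially by (Y1).
If $h\xi = \xi$, then $\xi(h^{-1},h^{-1}) = \xi(1,h^{-1})$, and so $h \in N_{J}$ by (Y2).

(3) A Borel graph of degree at most two has a proper Borel colouring with three colours \cite{KST}.
For $\gamma \notin N_{J}$, we may therefore choose a Borel map $\chi_{\gamma} \colon Z_{J} \rightarrow \{0,1,2\}$ with $\chi_{\gamma}(\gamma^{-1}u) \neq \chi_{\gamma}(u)$ for all $u$.
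For $\gamma \in N_{J}$, put $\chi_{\gamma}(u) = u(1)$.
Define $\xi_{u}(g,\gamma) = \chi_{\gamma}(g^{-1}u)$.
Then $(J,\xi_{u}) \in Y$, and $u \mapsto \xi_{u}$ is Borel and equivariant.
It is injective because $\xi_{u}(g,1) = u(gN_{J})$.
\end{proof}

For a non-empty Borel set $\mathcal{J} \subseteq 2^{\mathbb{P}}$, define $R_{\mathcal{J}}$ to be the orbit relation of $\Lambda$ on $Y_{\mathcal{J}} = \bigcup_{J \in \mathcal{J}} Y_{J}$.
It is aperiodic by part (2).
It is non-smooth because, by part (3), it has a non-atomic ergodic invariant probability measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cocycles and rigidity}

Our task in this section is to show that $R_{\mathcal{J}}$ remembers $\mathcal{J}$.
Limits of Bernoulli shifts need not be Bernoulli, so we need arguments that work for every system of type $J$.
The two lemmas are essentially known, and we give their short proofs in the form required.

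Let $(\Omega,\mu)$ be an $H$-system and let $G$ be a countable group.
A {\em cocycle} is a Borel map $c \colon H \times \Omega \rightarrow G$ with $c(hh',\omega) = c(h,h'\omega)c(h',\omega)$ almost everywhere.
It is a {\em coboundary} if $c(h,\omega) = f(h\omega)f(\omega)^{-1}$ for some Borel map $f \colon \Omega \rightarrow G$.
A sequence $(h_{n})$ is {\em escaping} if $\mu \{ \omega \colon c(h_{n},\omega) \in Q \} \rightarrow 0$ for every finite $Q \subseteq G$.
We write $\pi_{c}$ for the representation of $H$ on $L^{2}(\Omega \times G)$ coming from the action $h(\omega,g) = (h\omega, c(h,\omega)g)$.

\begin{lemma}\label{le: dichotomy}
Let $H$ be ergodic on $\Omega$ and let $G$ be torsion-free.
A cocycle $c \colon H \times \Omega \rightarrow G$ is a coboundary if either of the following holds.
\begin{enumerate}
\item $\pi_{c}$ has a non-zero invariant vector.
\item There is no escaping sequence.
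\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\eta$ be such a vector.
By ergodicity, $\eta(\omega,\cdot) \in \ell^{2}(G)$ is non-zero for almost all $\omega$.
Let $M(\omega)$ be the finite non-empty set on which its modulus is greatest, so that $M(h\omega) = c(h,\omega)M(\omega)$.
Being torsion-free, $G$ acts freely on its finite non-empty subsets.
Choose a representative of each orbit, and write $M(\omega) = f(\omega)M_{0}(\omega)$ with $M_{0}(\omega)$ a representative.
Then $M_{0}(h\omega) = M_{0}(\omega)$, and freeness gives $f(h\omega) = c(h,\omega)f(\omega)$.

(2) There are a finite set $Q$ and a number $\delta > 0$ such that, for all $h \in H$,
$$\langle \pi_{c}(h) 1_{\Omega \times \{1\}}, 1_{\Omega \times Q} \rangle = \mu \{ \omega \colon c(h,\omega) \in Q \} \geq \delta.$$
The vector of least norm in the closed convex hull of the orbit of $1_{\Omega \times \{1\}}$ is then invariant and non-zero, and (1) applies.
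\end{proof}

For part (1) of the next lemma, compare \cite{Jo}.
Part (2) is a version of the arguments of Adams \cite{Ad} and Ozawa \cite{O1}.

\begin{lemma}\label{le: cocycles} \mbox{}
\begin{enumerate}
\item Let $L$ be ergodic on $\Omega$, and let $G$ be torsion-free with the Haagerup property.
Then every cocycle $c \colon L \times \Omega \rightarrow G$ is a coboundary.
\item Let $\Omega$ be an $(H \times L)$-system on which both $H$ and $L$ are ergodic.
Then every cocycle $c \colon (H \times L) \times \Omega \rightarrow L$ restricts to a coboundary on $H$ or on $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By dominated convergence, there is a normalized positive definite function $\varphi$ on $G$, vanishing at infinity, with $\operatorname{Re} \int \varphi(c(s,\omega)) \, d\mu \geq 1 - 2\varepsilon$ for all $s \in \Sigma_{L}$.
Write $\varphi(g) = \langle \sigma(g)v,v \rangle$ for a unitary representation $\sigma$ on $\mathcal{H}$ and a unit vector $v$.
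Let $L$ act on $L^{2}(\Omega,\mathcal{H})$ by $(l\xi)(l\omega) = \sigma(c(l,\omega))\xi(\omega)$, and let $\xi$ be the constant function $v$.
Then $\langle l\xi,\xi \rangle = \int \varphi(c(l,\omega)) \, d\mu$.

By part (1) of Theorem~\ref{the: groups}, the vector $\xi$ is within $1/10$ of an invariant vector, and so $\| l\xi - \xi \| \leq 1/5$ for all $l \in L$.
Along an escaping sequence, $\langle l\xi,\xi \rangle$ would tend to $0$.
Hence there is no such sequence, and Lemma~\ref{le: dichotomy} applies.

(2) Suppose that $c$ is not a coboundary on $H$.
By Lemma~\ref{le: dichotomy}, there is an escaping sequence $(h_{n})$ in $H$.
Take $\zeta$ from part (2) of Theorem~\ref{the: groups} and put $\eta_{n}(\omega) = \zeta(c(h_{n},\omega)^{-1})$.
Fix $l \in L$.
Since $l$ commutes with $h_{n}$, we have
$$c(h_{n},l\omega)^{-1} = c(l,\omega) \, c(h_{n},\omega)^{-1} \, c(l,h_{n}\omega)^{-1}.$$
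The distributions of the two outer factors do not depend on $n$.
Off a set of arbitrarily small measure, they therefore lie in a finite set independent of $n$.
The middle factor tends to infinity in measure.
The defining property of $\zeta$ now gives
$$\int \| \eta_{n}(l\omega) - c(l,\omega)\eta_{n}(\omega) \|_{1} \, d\mu \rightarrow 0.$$

It follows that the unit vectors $(\omega,g) \mapsto \eta_{n}(\omega)(g)^{1/2}$ are almost invariant under $\pi_{c}(L)$.
By property~(T), there is a non-zero $L$-invariant vector.
Thus $c$ is a coboundary on $L$ by Lemma~\ref{le: dichotomy}.
\end{proof}

\begin{theorem}[Rigidity]\label{the: rigidity}
If a $\Lambda$-system of type $J$ admits a diffuse homomorphism to $R_{\mathcal{J}}$, then $J \setminus J'$ is finite for some $J' \in \mathcal{J}$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the system and $\rho$ the homomorphism.
Put $H = \langle a, yay^{-1} \rangle$, a free subgroup of $\Delta$ of rank two.
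By Lemma~\ref{le: tempered}, both $H$ and $L$ are ergodic on $\Omega$.

The first coordinate of $\rho$ is invariant, so $\rho$ takes almost all its values in one fibre $Y_{J'}$ with $J' \in \mathcal{J}$.
As $\Gamma_{J'}$ acts freely there, the equation $\rho(\gamma\omega) = c(\gamma,\omega)\rho(\omega)$ defines a cocycle
$$c = (c_{1},c_{2}) \colon \Lambda \times \Omega \rightarrow B_{J'} \times L.$$
For any Borel map $f \colon \Omega \rightarrow \Gamma_{J'}$, we may replace $\rho(\omega)$ by $f(\omega)^{-1}\rho(\omega)$.
The new map is still a diffuse homomorphism, because orbits are countable, and its cocycle is $f(\gamma\omega)^{-1}c(\gamma,\omega)f(\omega)$.

By part (1) of Lemma~\ref{le: family} and part (1) of Lemma~\ref{le: cocycles}, such a replacement makes $c_{1}(l,\cdot) = 1$ for all $l \in L$.
Let $w \in \Phi$.
Expanding $c_{1}(wl,\omega) = c_{1}(lw,\omega)$ gives $c_{1}(w,l\omega) = c_{1}(w,\omega)$.
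Since $L$ is ergodic, $c_{1}(w,\cdot)$ is almost everywhere a constant $\beta(w)$, and $\beta \colon \Phi \rightarrow B_{J'}$ is a group homomorphism.
If $w$ acts trivially on $\Omega$, then $c(w,\omega)$ fixes $\rho(\omega)$, and so $\beta(w) = 1$.
Consequently,
$$\beta(a) = \beta(a_{p})^{p} \quad \text{for all } p \in J.$$

Suppose that $J \setminus J'$ is infinite.
Then $\beta(a) = 1$ by part (4) of Lemma~\ref{le: family}, and so $c_{1}$ is identically $1$ on $H \times L$.
By part (2) of Lemma~\ref{le: cocycles}, the cocycle $c_{2}$ is a coboundary on $H$ or on $L$.
A second replacement, with $f$ taking values in the factor $L$, leaves $c_{1}$ unchanged and makes $c$ identically $1$ on one of these two groups.
Then $\rho$ is invariant under an ergodic group and so is almost everywhere constant.
This contradicts diffuseness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
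\section{Realizations and groupoids of filters}

We now combine compactness with rigidity, and then read the result back through the duality as a statement about inverse semigroups.

\subsection{The compact realization problem}

Call $\mathcal{J} \subseteq 2^{\mathbb{P}}$ {\em hereditary} if it contains $J$ whenever $J \setminus J'$ is finite for some $J' \in \mathcal{J}$.

\begin{theorem}[Realization criterion]\label{the: main}
Let $\mathcal{J} \subseteq 2^{\mathbb{P}}$ be a non-empty hereditary Borel family.
The following are equivalent.
\begin{enumerate}
\item $\mathcal{J}$ is $\sigma$-compact.
\item $R_{\mathcal{J}}$ is of compact type.
\item There is a relation $F$ of compact type such that $R_{\mathcal{J}} \preceq F \preceq R_{\mathcal{J}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds then $Y_{\mathcal{J}}$ is $\sigma$-compact, and (2) follows from Lemma~\ref{le: examples}.
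Clearly (2) implies (3).

Assume (3).
By Proposition~\ref{prop: space}, each $Z_{J}$ with $J \in \mathcal{J}$ has a countable-to-one homomorphism to $F$.
Apply Theorem~\ref{the: compactness} to these systems to partition $\mathcal{J}$ into countably many classes.
It suffices to show that the closure of each class in $2^{\mathbb{P}}$ is contained in $\mathcal{J}$.

Let $J_{n} \rightarrow J$, where the $J_{n}$ lie in one class.
The sequence $(Z_{J_{n}})$ has a limit $\Omega$ with a diffuse homomorphism to $F$, and hence with one to $R_{\mathcal{J}}$.
By (L2), the system $\Omega$ is $L$-tempered and $\Delta$-tempered.
If $p \in J$, then $p \in J_{n}$ for all large $n$, and so $a_{p}^{p}a^{-1}$ acts trivially on $\Omega$ by (L1).
Thus $\Omega$ has type $J$.
Theorem~\ref{the: rigidity} and heredity now give $J \in \mathcal{J}$.
\end{proof}

The simplest family that fails the criterion consists of the sets of primes with infinite complement.
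For this family, $Y_{\mathcal{J}}$ is obtained from the compact space $Y$ by deleting only countably many fibres.

\begin{corollary}\label{cor: answer}
There are continuum many non-smooth aperiodic countable Borel equivalence relations, pairwise incomparable under Borel reducibility, none of which is Borel bireducible with
\begin{enumerate}
\item the orbit relation of a continuous action of a countable group on a compact, or even $\sigma$-compact, metrizable space, or
\item the orbit relation of a second countable \'etale groupoid with a locally compact Hausdorff space of identities.
\end{enumerate}
These relations may be chosen to be compressible.
\end{corollary}
\begin{proof}
For an infinite set $P \subseteq \mathbb{P}$, put
$$\mathcal{J}(P) = \{ J \colon J \setminus P \text{ is finite and } P \setminus J \text{ is infinite} \}.$$
This family is non-empty, Borel and hereditary.
Its intersection with the compact set $2^{P}$ has a countable dense complement in $2^{P}$.
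Every compact subset of that intersection is therefore nowhere dense in $2^{P}$, and so $\mathcal{J}(P)$ is not $\sigma$-compact, by the Baire category theorem.
By Theorem~\ref{the: main} and Lemma~\ref{le: examples}, the relation $R_{\mathcal{J}(P)}$ is not bireducible with any relation in (1) or (2).

Let $P$ range over continuum many infinite sets with pairwise finite intersections.
Given two of them, $P \neq P'$, choose an infinite $J \subseteq P$ with $P \setminus J$ infinite.
If $R_{\mathcal{J}(P)} \preceq R_{\mathcal{J}(P')}$, then $Z_{J}$ has a diffuse homomorphism to $R_{\mathcal{J}(P')}$.
Theorem~\ref{the: rigidity} would then make $J \setminus P'$ finite, which it is not.

For the last assertion, replace each relation $R$ by $R \times I_{\mathbb{N}}$, which is compressible and bireducible with $R$.
\end{proof}

Since the method relies on property~(T), it leaves the realization problem untouched for special classes such as the treeable relations.

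\subsection{Filters, tight filters and ultrafilters}

Let $S$ be a countable inverse semigroup.
Its filters, its tight filters and its ultrafilters each form a groupoid.
The first two underlie Paterson's universal groupoid \cite{P} and Exel's tight groupoid \cite{Ex}; see Sections~5 and 6 of \cite{LL}.
In each case the identities correspond to the filters of the same kind in $E(S)$, which we give the Borel structure inherited from $2^{E(S)}$.
The orbit of such a filter $\mathcal{F}$ consists of the filters generated by the sets $s\mathcal{F}s^{-1}$, where $\mathbf{d}(s) \in \mathcal{F}$.

\begin{proposition}\label{prop: filters}
The following groupoids have orbit relations of compact type, and so none of them realizes a relation from Corollary~\ref{cor: answer}, even up to bireducibility.
\begin{enumerate}
\item The groupoid of prime filters of a countable distributive inverse semigroup.
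\item The groupoids of filters and of tight filters of a countable inverse semigroup.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The patch topology on $\mathsf{G}_{P}(S)$ has the countable basis of sets $X_{s} \setminus X_{s'}$ with $s' \leq s$, and it generates the same Borel sets as the original topology.
By Proposition~5.2 of \cite{LL}, it makes $\mathsf{G}_{P}(S)$ an \'etale groupoid with a locally compact Hausdorff space of identities.
Now apply Lemma~\ref{le: examples}.

(2) By Proposition~5.8 and Section~6.2 of \cite{LL}, these are the groupoids of prime filters of the distributive completion and of the tight completion of $S$.
Both completions are countable, so (1) applies.
\end{proof}

Ultrafilters behave quite differently, even though they are dense among the tight filters.

\begin{proposition}\label{prop: ultrafilters}
Every aperiodic countable Borel equivalence relation $R$ on an uncountable space is Borel isomorphic to the orbit relation of the groupoid of ultrafilters of a countable inverse semigroup.
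\end{proposition}
\begin{proof}
By \cite{FM} and a change of topology, $R$ is induced by a continuous action of a countably infinite group $G$ on a zero-dimensional Polish space $Z$.
Let $K$ be the Stone space of a countable invariant Boolean algebra of clopen sets that is a basis for $Z$.
Then $Z$ is an invariant $G_{\delta}$ subset of $K$, so $K \setminus Z = \bigcup_{n} M_{n}$ with each $M_{n}$ closed.
Put
$$W_{n,g} = gM_{n} \times \{(n,g)\} \quad \text{and} \quad W = K \sqcup \bigsqcup_{n \in \mathbb{N}, \, g \in G} W_{n,g}.$$
Extend the action by $h(k,n,g) = (hk,n,hg)$, and let $q \colon W \rightarrow K$ be the projection.
The sets $q^{-1}(U)$ and $q^{-1}(U) \cap W_{n,g}$, with $U \subseteq K$ clopen, form a countable invariant semilattice under intersection.
The restrictions of the elements of $G$ to these sets form a countable inverse semigroup $S$, and the semilattice is $E(S)$.

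For $w \in W$, let $\mathcal{F}_{w}$ be the filter of members of $E(S)$ containing $w$.
Distinct points give distinct filters.
Any filter contains at most one of the sets $W_{n,g}$, and by compactness of $gM_{n}$ or of $K$ it is contained in some $\mathcal{F}_{w}$.
The only strict inclusions among the $\mathcal{F}_{w}$ are $\mathcal{F}_{k} \subset \mathcal{F}_{(k,n,g)}$, and these occur precisely for $k \notin Z$.
Hence $w \mapsto \mathcal{F}_{w}$ is an equivariant Borel bijection from $Z \sqcup (W \setminus K)$ onto the ultrafilters of $E(S)$.

The orbit relation on $W \setminus K$ is aperiodic, and it is smooth because $\bigcup_{n} W_{n,1}$ is a transversal.
It remains to absorb this part into $R$.
There is an uncountable Borel set of pairwise $R$-inequivalent points \cite{K2}, and $R$ is smooth and aperiodic on its saturation.
All smooth aperiodic relations with uncountably many classes are Borel isomorphic.
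Adding $W \setminus K$ to that saturation therefore does not change the isomorphism type of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S.~Adams, Indecomposability of equivalence relations generated by word hyperbolic groups, {\em Topology} {\bf 33} (1994), 785--798.

\bibitem{AK} S.~Adams, A.~S.~Kechris, Linear algebraic groups and countable Borel equivalence relations, {\em J. Amer. Math. Soc.} {\bf 13} (2000), 909--943.

\bibitem{BHV} B.~Bekka, P.~de~la~Harpe, A.~Valette, {\em Kazhdan's property (T)}, CUP, 2008.

\bibitem{BO} N.~P.~Brown, N.~Ozawa, {\em $C^{\ast}$-algebras and finite-dimensional approximations}, AMS, 2008.

\bibitem{CCJJV} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg, A.~Valette, {\em Groups with the Haagerup property}, Birkh\"auser, 2001.

\bibitem{CKT} C.~T.~Conley, A.~S.~Kechris, R.~D.~Tucker-Drob, Ultraproducts of measure preserving actions and graph combinatorics, {\em Ergodic Theory Dynam. Systems} {\bf 33} (2013), 334--374.

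\bibitem{Ex} R.~Exel, Inverse semigroups and combinatorial $C^{\ast}$-algebras, {\em Bull. Braz. Math. Soc. (N.S.)} {\bf 39} (2008), 191--313.

\bibitem{FM} J.~Feldman, C.~C.~Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras~I, {\em Trans. Amer. Math. Soc.} {\bf 234} (1977), 289--324.

\bibitem{FKSV} J.~Frisch, A.~S.~Kechris, F.~Shinko, Z.~Vidny\'anszky, Realizations of countable Borel equivalence relations, arXiv:2109.12486.

\bibitem{H} P.~Hall, Finiteness conditions for soluble groups, {\em Proc. London Math. Soc.} (3) {\bf 4} (1954), 419--436.

\bibitem{HK} G.~Hjorth, A.~S.~Kechris, Rigidity theorems for actions of product groups and countable Borel equivalence relations, {\em Mem. Amer. Math. Soc.} {\bf 177} (2005), no.~833.

\bibitem{IKT} A.~Ioana, A.~S.~Kechris, T.~Tsankov, Subequivalence relations and positive-definite functions, {\em Groups Geom. Dyn.} {\bf 3} (2009), 579--625.

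\bibitem{Jo} P.~Jolissaint, Borel cocycles, approximation properties and relative property T, {\em Ergodic Theory Dynam. Systems} {\bf 20} (2000), 483--499.

\bibitem{K1} A.~S.~Kechris, {\em Classical descriptive set theory}, Springer, 1995.

\bibitem{K2} A.~S.~Kechris, {\em The theory of countable Borel equivalence relations}, Cambridge Tracts in Mathematics, CUP.

\bibitem{KST} A.~S.~Kechris, S.~Solecki, S.~Todorcevic, Borel chromatic numbers, {\em Adv. Math.} {\bf 141} (1999), 1--44.

\bibitem{LL} M.~V.~Lawson, D.~H.~Lenz, Distributive inverse semigroups and non-commutative Stone dualities, arXiv preprint, February 2013.

\bibitem{MS} N.~Monod, Y.~Shalom, Orbit equivalence rigidity and bounded cohomology, {\em Ann. of Math.} (2) {\bf 164} (2006), 825--878.

\bibitem{O1} N.~Ozawa, Solid von Neumann algebras, {\em Acta Math.} {\bf 192} (2004), 111--117.

\bibitem{O2} N.~Ozawa, There is no separable universal $\mathrm{II}_{1}$-factor, {\em Proc. Amer. Math. Soc.} {\bf 132} (2004), 487--490.

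\bibitem{P} A.~L.~T.~Paterson, {\em Groupoids, inverse semigroups, and their operator algebras}, Progress in Mathematics {\bf 170}, Birkh\"auser.

\bibitem{Po} S.~Popa, Deformation and rigidity for group actions and von Neumann algebras, in {\em Proceedings of the International Congress of Mathematicians (Madrid, 2006)}, Vol.~I, EMS, 2007, 445--477.

\bibitem{T} S.~Thomas, Popa superrigidity and countable Borel equivalence relations, {\em Ann. Pure Appl. Logic} {\bf 158} (2009), 175--189.

\end{thebibliography}
\end{document}
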